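\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tp}{\mathrm{t}}

\begin{document}
\title{Phase diagram of generalized TASEP on an open chain:\\
a proof for general boundary conditions and an injection--ejection duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of the totally asymmetric simple exclusion process with generalized update on an open chain has been predicted by hydrodynamic arguments for Liggett-like boundary conditions. For the older, standard boundary conditions it is known from simulations. We prove the hydrodynamic limit and the three-phase structure of the stationary state for arbitrary values of the three boundary probabilities. For Liggett-like boundaries this establishes the predicted diagram. For the standard ones we find a duality that exchanges the injection and ejection probabilities and preserves the statistics of the current at every chain length. It gives the exact current, bulk densities and triple point, and it explains why the phase coexistence line is straight.
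\end{abstract}

\maketitle

\section{Introduction}

Among driven lattice gases, the totally asymmetric simple exclusion process (TASEP) \cite{MGP,Spitzer} is the basic example of a system whose bulk state is selected by its boundaries. On an open chain it has a low density (LD), a high density (HD) and a maximal current (MC) phase. This picture goes back to Liggett \cite{Liggett75}. It follows in full detail from the exact stationary states, which are known in continuous time \cite{DEHP,SD} and for the usual discrete time updates \cite{RSSS,ERS,GN}.

Without an exact solution, a phase diagram is usually inferred from the extremal current principle \cite{Krug,PS}. Bahadoran \cite{Bahadoran} proved this principle for attractive continuous time systems with product invariant measures, coupled to reservoirs built from these measures. Other boundaries are expected to act as reservoirs with an effective density, but the principle does not say what that density is.

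Our subject is TASEP with generalized update (gTASEP) \cite{Woelki,DPPP}. In this discrete time model a particle follows its departing neighbor with a probability that may differ from the probability of a free jump, so that clustering can be tuned. Its stationary states on the ring and on the infinite lattice are explicit \cite{Woelki,DPP}, and in general they are not product measures. The same bulk dynamics has been studied as a system of batch queues \cite{Martin} and through Schur measures \cite{KPS}.

Two sets of boundary conditions (BC) have been used on the open chain. For the BC of \cite{Hrabak,BP}, which we call standard, simulations showed a TASEP-like diagram \cite{BPB}. Bunzarova, Pesheva and Povolotsky \cite{BPP} then introduced Liggett-like BC, which imitate stationary reservoirs, and deduced conjecturally exact phase boundaries from the extremal current principle. They also observed that the coexistence line is curved for their BC and straight for the standard ones. They left this unexplained, since no analytic theory of the standard BC was available.

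Here we prove the diagram predicted in \cite{BPP}, extend its structure to arbitrary boundary probabilities, and obtain the exact diagram for the standard BC. Two observations make this possible. First, the injection rule can be encoded in waiting times attached to the holes, which allows chains with different boundaries to be compared. Second, the standard BC have an exact symmetry between injection and ejection.

Several tools are borrowed. Couplings that preserve minima of height functions are due to Sepp\"al\"ainen \cite{Sepp}, and the passage from monotonicity to a Hamilton--Jacobi equation follows the scheme of \cite{BS}. What we call a boundary capacity is the flux limiter of Imbert and Monneau \cite{IM}. Cardaliaguet and Forcadel \cite{CF} derived such a limiter for a random traffic model. The relation between ordinary TASEP and last passage percolation is classical \cite{Johansson}; see \cite{Schmid} for the open chain.

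Section~\ref{sec:model} defines the model and Sec.~\ref{sec:results} states the results. Section~\ref{sec:infinite} collects the properties of the infinite system. In Sec.~\ref{sec:holes} we construct the capacities and prove the duality. The hydrodynamic limit is proved in Sec.~\ref{sec:hydro}, and the phase diagrams are derived in Sec.~\ref{sec:diagram}. Open questions are listed in Sec.~\ref{sec:conclusion}.

\section{Definition of the model}\label{sec:model}

The sites $i=1,\dots,L$, with $L\ge2$, carry occupation numbers $\tau_i\in\{0,1\}$. Empty sites are called holes, and a cluster is a maximal string of particles. Throughout,
\[
0<p<1,\qquad 0\le\mu<1,\qquad \nu=\frac{\mu-p}{1-p},\qquad
0<\alpha,\beta\le1,\qquad 0\le\ta\le1 .
\]

\subsection{Bulk dynamics}

In one time step the clusters are updated independently. The front particle of a cluster moves one site to the right with probability $p$. Each particle whose right neighbor has just moved follows it with probability $\mu$. The cases $\mu=0$ and $\mu=p$ are the parallel and the backward sequential updates.

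Equivalently, every hole draws an integer $\xi\ge0$ with $\Prob(\xi\ge n)=p\mu^{n-1}$ for $n\ge1$. It then moves $\min(\xi,\eta)$ sites to the left, where $\eta$ is the number of particles that separated it from the previous hole.

\subsection{Boundary dynamics}

A particle at site $L$ leaves with probability $\beta$, and the rest of its cluster follows by the bulk rule. A particle is injected at site $1$ with probability $\alpha$ if that site was empty before the step, and with probability $\ta$ if it was vacated during the step. We treat $\ta$ as a free parameter. The two choices studied before are
\begin{align}
\ta&=\frac{\alpha\mu}{\mu-(1-\alpha)\nu}&&\text{(Liggett-like BC)},\label{eq:Lig}\\
\ta&=\min(1,\alpha\mu/p)&&\text{(standard BC)},\label{eq:std}
\end{align}
with $\ta=0$ at $\mu=0$.

The configuration $(1,\dots,1,0)$ can be reached from any other: keep a hole at site $L$ while all other holes leave. Hence the stationary state is unique. We denote its current by $J_L$.

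\section{Phase diagram and boundary capacities}\label{sec:results}

In the infinite system the current $j(c)$ is a strictly concave function of the density, with maximum $j_{\max}=j(c_\tp)$. We will assign to the two ends the capacities $K_-(\alpha,\ta)$ and $K_+(\beta)$, the largest currents they can sustain in a long chain. They lie in $(0,j_{\max}]$ and are nondecreasing in their arguments. Put $K=\min(K_-,K_+)$, and let $c_-\le c_+$ be the roots of $j(c)=K$. We prove four statements.

\emph{(i) Stationary state.} For all $\alpha,\ta,\beta$ we have $J_L\to K$ as $L\to\infty$, and the bulk density is
\begin{equation}\label{eq:phases}
c=\begin{cases}
c_-,&K_-<K_+\quad\text{(LD)},\\
c_+,&K_+<K_-\quad\text{(HD)},\\
c_\tp,&K_-=K_+=j_{\max}\quad\text{(MC)}.
\end{cases}
\end{equation}
Precisely, $L^{-1}\sum_{i\le xL}\tau_i\to cx$ in probability, uniformly in $x\in[0,1]$. Moreover, the stationary state seen from a uniformly chosen site converges to the ergodic stationary state of the infinite system with density $c$. If $K_-=K_+<j_{\max}$, the same integrated profile approaches the set of single shocks, with density $c_-$ on the left and $c_+$ on the right.

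\emph{(ii) Hydrodynamic limit.} Let $h(i,t)$ count the holes that at time $t$ have left the chain or are at sites $\le i$. Suppose that $L^{-1}h(xL,0)$ converges uniformly to a given profile. Then $L^{-1}h(xL,tL)$ converges in probability, locally uniformly, to the largest Lipschitz function $H$ with this initial value that satisfies, almost everywhere,
\begin{equation}\label{eq:adm}
0\le H_x\le1,\qquad H_t\le j(1-H_x),\qquad H_t(0,t)\le K_-,\qquad H_t(1,t)\le K_+ .
\end{equation}

\emph{(iii) Duality.} Take the standard BC with $\alpha\mu\le p$ and $\beta\mu\le p$, and start from the full chain. For every $L$ and $t$, the law of the number of particles injected in $t$ steps is symmetric in $\alpha$ and $\beta$. In particular,
\begin{equation}\label{eq:dual}
J_L(\alpha,\beta)=J_L(\beta,\alpha).
\end{equation}

\emph{(iv) Explicit capacities.} Define
\begin{equation}\label{eq:calJ}
\mathcal J(u)=\frac{u(p-u)(p-\mu u)}{(p-\mu u)^2+(\mu-p)(1-\mu)u^2},\qquad 0<u<p .
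\end{equation}
Let $\beta_\tp$ be its maximum point and $\alpha_\tp=(p-\beta_\tp)/(1-\beta_\tp)$. Then
\begin{align}
K_+(\beta)&=\mathcal J\big(\min(\beta,\beta_\tp)\big),\label{eq:Kplus}\\
K_-&=\mathcal J\Big(\frac{p-a}{1-a}\Big),\quad a=\min(\alpha,\alpha_\tp),&&\text{for Liggett-like BC},\label{eq:KLig}\\
K_-&=\mathcal J\big(\min(\alpha,\beta_\tp)\big)&&\text{for standard BC}.\label{eq:Kstd}
\end{align}

The proof does not require the general stationary state of the open chain. We define the capacities by subadditivity and prove (ii) by comparing the chain with simpler ones. The long time behavior of $H$ then gives (i). Finally, (iv) follows by applying (i) to homogeneous states and to the two sides of (\ref{eq:dual}).

\section{Stationary states of the infinite system}\label{sec:infinite}

\subsection{Density and current}

We use the following known result \cite{Woelki,DPP}. For $0<z<1$, let $\pi_z$ be the law of the stationary two-state Markov chain $(\tau_i)_{i\in\mathbb Z}$ with transition probabilities, in either direction,
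\begin{equation}\label{eq:pi}
P(1|1)=z,\qquad P(1|0)=\frac{(1-\nu)z}{1-\nu z}.
\end{equation}
Then $\pi_z$ is stationary for gTASEP on $\mathbb Z$, with density and current
\begin{equation}\label{eq:cj}
c_z=\frac{(1-\nu)z}{1-\nu+\nu(1-z)^2},\qquad
j_z=j(c_z)=\frac{p(1-z)}{1-\mu z}\,c_z .
\end{equation}
We write $\pi_0$ and $\pi_1$ for the empty and the full lattice.

To check strict concavity, introduce the mean gap between holes and the hole velocity,
\[
\rho_z=\frac{c_z}{1-c_z}=\frac{(1-\nu)z}{(1-z)(1-\nu z)},\qquad
v=\frac{j_z}{1-c_z}=\frac{(\mu-\nu)z}{(1-\mu z)(1-\nu z)} .
\]
The gap $\rho_z$ increases from $0$ to $\infty$, and
\begin{align*}
\frac{dv}{d\rho}&=p\,\frac{(1-z)^2(1-\mu\nu z^2)}{(1-\mu z)^2(1-\nu z^2)},\\
\frac{d}{dz}\ln\frac{dv}{d\rho}&=2(1-\mu)\left[\frac{\nu z}{(1-\nu z^2)(1-\mu\nu z^2)}-\frac1{(1-z)(1-\mu z)}\right].
\end{align*}
The bracket is clearly negative for $\nu\le0$. For $0<\nu<1$ it is negative because $\nu z<1$, $1-\nu z^2>1-z$ and $1-\mu\nu z^2\ge1-\mu z$. Thus $j''(c)=v''(\rho)/(1-c)^3<0$. We will often use the hole density $s=1-c$ and write $f(s)=j(1-s)$ and $s_\tp=1-c_\tp$.

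\subsection{Homogeneous states of the open chain}\label{sec:hom}

The boundary probabilities associated with $\pi_z$ in \cite{BPP} are
\begin{equation}\label{eq:line}
\alpha_z=\frac{(\mu-\nu)z}{1-\nu z},\qquad \ta_z=\mu z,\qquad \beta_z=\frac{p(1-z)}{1-\mu z}.
\end{equation}
They satisfy (\ref{eq:Lig}), as well as $(1-\alpha_z)(1-\beta_z)=1-p$ and $\mathcal J(\beta_z)=j_z$. As $z$ grows, $\alpha_z$ increases from $0$ to $p$ and $\beta_z$ decreases from $p$ to $0$. At the point $z_\tp$ where $c_z=c_\tp$ they equal $\alpha_\tp$ and $\beta_\tp$.

With these probabilities the restriction of $\pi_z$ is stationary for the open chain. Indeed, given $\tau_1,\dots,\tau_L$, the two outer parts of the infinite system are independent Markov chains. A particle at $L$ therefore jumps with probability $\sum_{n\ge0}(1-z)z^np\mu^n=\beta_z$. A particle enters an empty site $1$ with probability $pP(1|0)=\alpha_z$, and a vacated one with probability $\mu P(1|1)=\ta_z$. So one step of the open chain has the law of one step of the infinite system seen in a window. We call this stationary process the homogeneous chain.

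\subsection{Completeness of the family}\label{sec:complete}

Every translation invariant stationary state on $\mathbb Z$ is a mixture of the $\pi_z$, $0\le z\le1$. We show this by adapting the coupling argument of \cite{Liggett76,Andjel}.

Remove the weight of the full lattice, condition on a hole at the origin, and let $\eta_k$ be the number of particles between holes $k-1$ and $k$. These gaps have finite mean. Their law is invariant under shifts of $k$ and under the update
\[
\eta_k\to(\eta_k-\xi_k)_++\min(\eta_{k-1},\xi_{k-1}).
\]
The gaps $\eta^z_k$ of $\pi_z$ are independent, with mean $\rho_z$. Run both sequences with the same $\xi$, and take a limit point of the time averages of their joint law. It is invariant under shifts and under the update.

Write $D_k=\eta_k-\eta_k^z=a_k+b_k$, where $a_k$ and $b_k$ are the differences of $(\,\cdot-\xi_k)_+$ and of $\min(\,\cdot\,,\xi_k)$. We have $a_kb_k\ge0$, and the updated difference is $a_k+b_{k-1}$. Invariance of $\E|D_k|$ therefore forces $a_kb_{k-1}\ge0$ almost surely.

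Suppose that $\Prob(D_0D_n<0)>0$, with $n\ge1$ minimal. By minimality, $D_1=\dots=D_{n-1}=0$ on this event. With positive probability, $\xi_0\ge1$ and $\xi_{-1}=\xi_1=\dots=\xi_n=0$ until gap $0$ has emptied into gap $1$ in both sequences. For $n=1$ this produces a step with $a_1b_0<0$. For $n>1$ it produces $D_1D_n<0$, contrary to minimality. Hence almost surely $\eta\le\eta^z$ or $\eta\ge\eta^z$.

Let $\bar\eta$ be the spatial average of $\eta$. If $\bar\eta<\rho_z$, then $\eta\le\eta^z$, and the fraction of gaps where the two differ is at most $\rho_z-\bar\eta$. Let $\rho_z\downarrow\bar\eta$ along rational $z$. All pattern frequencies of $\eta$ are then those of the state $\pi_z$ with mean gap $\bar\eta$. This identifies the ergodic components and proves the claim.

\section{Hole dynamics and boundary capacities}\label{sec:holes}

\subsection{Holes and heights}

Label the holes from left to right by consecutive integers. Let $x_k(t)$ be the position of hole $k$, with $x_k=L+1$ before it enters and $x_k=0$ after it leaves. The height is
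\[
h(i,t)=\max\{k:x_k(t)\le i\},\qquad 0\le i\le L .
\]
Thus $h(i,t)-h(i-1,t)=1-\tau_i(t)$, and $h(i,\cdot)$ grows by one whenever a particle crosses the bond $(i,i+1)$. Relabeling the holes adds a constant to $h$.

Take independent variables $U_{k,t}$, $G_{k,t}$ and $W_k$, where $U$ is uniform on $(0,1)$ and the integers $G\ge1$, $W\ge0$ satisfy
\begin{equation}\label{eq:noise}
\Prob(G\ge n)=\mu^{n-1},\qquad \Prob(W\ge n)=(1-\ta)(1-\alpha)^{n-1},\qquad n\ge1 .
\end{equation}
A hole at $x_k(t)\ge2$ moves to
\begin{equation}\label{eq:move}
\min\big\{L+1,\ \max[\,x_k(t)-\xi,\ x_{k-1}(t)+1\,]\big\}.
\end{equation}
Here $\xi=G_{k,t}\mathbf 1(U_{k,t}<p)$ if $x_k(t)\le L$, and $\xi=G_{k,t}\mathbf 1(U_{k,t}<\beta)$ otherwise. If the hole reaches site $1$ at time $S_k$, it leaves the chain at time $S_k+W_k$. A hole initially at site $1$ leaves with probability $\alpha$ per step. These rules reproduce Sec.~\ref{sec:model}, with $W_k=0$ corresponding to injection into a just vacated site.

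The height $g$ of the homogeneous chain with hole density $s$ satisfies
\begin{equation}\label{eq:plane}
L^{-1}\big[g(xL,tL)-g(0,0)\big]\to sx+f(s)t
\end{equation}
in probability, locally uniformly. To see this, apply the spatial ergodic theorem to one step of the infinite system. At any given time the rescaled profile is close to a line of slope $s$. Also, the one-step increment of the spatial average of $g$ tends to $f(s)$ in $L^1$. By stationarity both statements are uniform in time, and summing the increments gives (\ref{eq:plane}).

\subsection{Comparison of chains}\label{sec:comp}

Consider three chains with heights $h,h^A,h^B$. They have the same $L,p,\mu$ and use the same $U$ and $G$, but their boundary probabilities may differ. Put $m=\min(h^A,h^B)$ and suppose that
\begin{equation}\label{eq:order}
h(i,t)\ge m(i,t)\qquad\text{for } a\le i\le b .
\end{equation}
The following rules propagate this inequality in the bulk and at the two ends.

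\begin{itemize}
\item[(a)] At time $t+1$ it holds for $a<i\le b-G_{k,t}$, where $k=m(b,t)+1$.
\item[(b)] If $b=L$, $h^B(L,t)\le h^A(L,t)$ and $\beta^B\le\min(\beta,p)$, then at time $t+1$ it holds for $a<i\le L$.
\item[(c)] Let site $1$ be initially occupied in $h$ and $h^A$, and let these two chains use the same $W_k$. If $h(1,t')\ge h^A(1,t')$ for all $t'\le t+1$, then $h(0,t+1)\ge h^A(0,t+1)$.
\end{itemize}

For the proof fix $a<i\le b$ and let $k=m(i,t+1)$. We need $x_k(t+1)\le i$, and we may assume $m(i,t)=k-1$. In both $A$ and $B$, hole $k$ is at or to the left of $i$ at time $t+1$, so hole $k-1$ was to the left of $i$ at time $t$. By (\ref{eq:order}), also $x_{k-1}(t)\le i-1$. It remains to check that the attempted jump of hole $k$ is long enough.

If $m(b,t)\ge k$, put $x=\max(x_k^A(t),x_k^B(t))$, so that $i<x\le b$. Then $x_k(t)\le x$ by (\ref{eq:order}). None of the three holes is at $L+1$, so they use the same $\xi$, and $x_k(t)-\xi\le x-\xi\le i$.

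Otherwise $k=m(b,t)+1$, and in $A$ or $B$ this hole has jumped from beyond $b$. This requires $G_{k,t}>b-i$, which proves (a). Under the assumptions of (b), it has jumped from $L+1$ in $B$, so $U_{k,t}<\beta^B\le\min(\beta,p)$. Hole $k$ of $h$ then attempts a jump of length $G_{k,t}\ge L+1-i$ wherever it is, which proves (b).

In (c), every hole that has left $A$ by time $t+1$ either had left $h$ initially or has $S_k\le S_k^A$. In the latter case it waits the same time in both chains, so it has left $h$ as well.

The label $k$ in (a) is determined by the past. When (a) is iterated, the variables $G_{k,t}$ encountered are therefore independent, with mean $1/(1-\mu)$. In $n$ steps the interval in (\ref{eq:order}) shrinks by at most $Vn$ on each side, with probability tending to one as $n\to\infty$, where
\[
V=2/(1-\mu).
\]

\subsection{Capacities of the two ends}\label{sec:cap}

Let $N_n^-$ be the number of particles injected in $n$ steps, starting from $(1,0,\dots,0)$. For $L>n$ its law depends neither on $L$ nor on $\beta$, since only the first $n$ holes matter. For $\beta\le p$, let $N_n^+$ be the number of particles ejected in $n$ steps, starting from the full chain. For $L>n$ its law depends neither on $L$ nor on the left end, whose influence advances by at most one site per step. Put $q_n^\pm=\E N_n^\pm$.

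For fixed $n$ and large $L$, and from any configuration, the mean number of particles crossing an end in $n$ steps is at most $q_n^\pm+2$. At the right end this follows from (b), with $A=B$ the given chain, because every profile lies below the full one with the same $h(L,0)$. At the left end, first wait until site $1$ is occupied, which admits at most one particle. The profile then lies below that of $(1,0,\dots,0)$ with the same height at $i=0$. By (a) and (c) this order persists at $i=0$ for $n$ steps, except on an event whose probability vanishes as $L\to\infty$.

Consequently $q_n^\pm+2$ is subadditive, and we can define
\begin{equation}\label{eq:Kdef}
K_\pm=\lim_{n\to\infty}q_n^\pm/n .
\end{equation}
For $\beta>p$ we set $K_+(\beta)=K_+(p)$.

Now split time into blocks of a large fixed length and apply the law of large numbers for bounded martingale differences. For every $\epsilon>0$ this gives
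\begin{equation}\label{eq:upper}
\Prob\big(\text{more than }(K_\pm+\epsilon)t\text{ particles cross the end in $t$ steps}\big)\to0
\end{equation}
as $t,L\to\infty$, uniformly in the initial configuration. At the right end we assume here that $\beta\le p$. Since $N_t^\pm/t$ is bounded and its mean tends to $K_\pm$, the one-sided bound (\ref{eq:upper}) implies
\begin{equation}\label{eq:LLN}
N_t^\pm/t\to K_\pm\quad\text{in probability.}
\end{equation}

By (b), $K_+$ is nondecreasing in $\beta$. By induction in (\ref{eq:move}), the holes that determine $N_n^-$ can only be delayed if the $G$ are decreased or the $W$ increased. So $K_-$ is nondecreasing in $\alpha$, $\ta$ and $\mu$. Applying (\ref{eq:upper}) to the homogeneous chain gives
\begin{equation}\label{eq:Klower}
K_-(\alpha_z,\ta_z)\ge j_z,\qquad K_+(\beta_z)\ge j_z .
\end{equation}
Hence $K_+>0$. Also $K_->0$, by comparison with the case $\mu=\ta=0$ at small $z$.

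\subsection{Exchange of injection and ejection}\label{sec:dual}

We now prove (iii). Start from the full chain, with $h(i,0)=0$. Let $T_k(i)$ be the first time at which $h(i,\cdot)=k$, so that $T_0(i)=0$.

Consider hole $k$ on its arrival at site $i+1$, where $1\le i<L$. If $T_k(i+1)>T_{k-1}(i-1)$, it continues in the same step with probability $\mu$, and otherwise moves with probability $p$ at each later step. If $T_k(i+1)\le T_{k-1}(i-1)$, it is blocked until time $T_{k-1}(i-1)$ and then moves with probability $p$ at each step.

Assume first that $\mu\le p$. Take independent variables $\sigma_{k,i}\in\{0,1\}$ and $\omega_{k,i}\in\{0,1,\dots\}$ with
\[
\Prob(\sigma_{k,i}=0)=\mu/p,\qquad \Prob(\omega_{k,i}\ge n)=(1-p_i)^n,
\]
where $p_0=\alpha$, $p_L=\beta$ and $p_i=p$ otherwise. Then
\[
\Prob(\sigma_{k,i}+\omega_{k,i}\ge n)=(1-p_i\mu/p)(1-p_i)^{n-1},\qquad n\ge1 .
\]
In the bulk this is the law of the delay of an unblocked hole. At $i=0$ it is the law of $W$ precisely when $\ta=\alpha\mu/p$. For the standard BC the crossing times are thus generated by
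\begin{align*}
T_k(L)&=T_{k-1}(L-1)+1+\omega_{k,L},\\
T_k(i)&=\max\{T_k(i+1)+\sigma_{k,i},\ T_{k-1}(i-1)+1\}+\omega_{k,i},\qquad 0<i<L,\\
T_k(0)&=T_k(1)+\sigma_{k,0}+\omega_{k,0}.
\end{align*}
Since $\sigma\in\{0,1\}$, the maximum equals its first entry for an unblocked hole and its second entry for a blocked one, as required.

It follows that $T_n(0)-1$ is the largest weight of a path from $(1,L)$ to $(n,0)$ in $\{1,\dots,n\}\times\{0,\dots,L\}$. A vertex has weight $\omega_{k,i}$, a step $(k,i+1)\to(k,i)$ has weight $\sigma_{k,i}$, and a step $(k-1,i-1)\to(k,i)$ has weight one. The map
\[
(k,i)\mapsto(n+1-k,\ L-i),
\]
followed by reversal of direction, is a bijection of these paths that preserves the type of each step. Its only effect on the law of the weights is to exchange $\alpha$ and $\beta$. Therefore $\Prob(h(0,t)\ge n)=\Prob(T_n(0)\le t)$ is symmetric in $\alpha$ and $\beta$.

For $\mu>p$ the variables $\sigma$ do not exist. However, $\Prob(h(0,t)\ge n)$ is a finite sum of products of transition probabilities. With $\ta=\alpha\mu/p$ and fixed $p,\alpha,\beta$, it is a polynomial in $\mu$. The symmetry holds on $0\le\mu\le p$, so it is an identity of polynomials. It therefore applies whenever $\alpha\mu\le p$ and $\beta\mu\le p$. Finally, $J_L=\lim_{t\to\infty}\E h(0,t)/t$ gives (\ref{eq:dual}).

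\section{Hydrodynamic limit}\label{sec:hydro}

Take any initial distributions, set $h(0,0)=0$, and interpolate $L^{-1}h(xL,tL)$ linearly in each variable. These functions are nondecreasing and $1$-Lipschitz in each variable, so their laws are tight. Let $H$ be any subsequential limit in law. At this stage it may be random.

\subsection{Local growth estimates}

Put $F(x,s)=f(s)$ for $0<x<1$, and
\[
F(0,s)=\min(f(s),K_-),\qquad F(1,s)=\min(f(s),K_+).
\]
Let $0<s<1$, and let $r>0$ be so small that $I=[x-Vr,x+Vr]\cap[0,1]$ contains no end of $[0,1]$ other than possibly $x$. We claim that almost surely, for all such parameters and all $a$ and $t$,
\begin{equation}\label{eq:local}
H(y,t)\ge a+s(y-x)\ \text{ for } y\in I
\quad\Longrightarrow\quad H(x,t+r)\ge a+F(x,s)\,r .
\end{equation}
For $0<x<1$ the same holds with both inequalities reversed.

By continuity it suffices to take rational parameters, a strict hypothesis and a small error in the conclusion. A violation is then an open event. By the Markov property, it is enough to prove the conclusion with probability tending to one, uniformly over initial configurations that satisfy the hypothesis. We may take $t=a=0$.

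Let $g$ be a homogeneous chain driven by the same $U$ and $G$. Label it so that its limit (\ref{eq:plane}) is $s(y-x)+f(s)t-\epsilon$. With probability tending to one, $h\ge g$ on $LI$ at time zero. For $0<x<1$, rule (a) with $h^A=h^B=g$ gives (\ref{eq:local}). Changing the sign of $\epsilon$ and exchanging the roles of $h$ and $g$ gives the reversed statement.

For $x=0$ we may assume that site $1$ is occupied. Indeed, this happens after a geometric time, which is negligible on the scale $L$, and heights only grow meanwhile. Take $h^B=g$. Let $h^A$ have the same left boundary as $h$ and start from $(1,0,\dots,0)$ at the height
\[
h^A(0,0)=-\lceil L\Delta_-\rceil,\qquad \Delta_\pm=2\epsilon+r\,(K_\pm-f(s))_+ .
\]
By (\ref{eq:plane}) and (\ref{eq:LLN}), with probability tending to one, $h^A(1,\cdot)\le g(1,\cdot)$ up to time $rL$. Rules (a) and (c), applied in turn at each step, then preserve (\ref{eq:order}) without loss at the left end. Thus
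\[
L^{-1}h(0,rL)\ge L^{-1}h^A(0,rL)\to K_-r-\Delta_-=F(0,s)r-2\epsilon .
\]

For $x=1$ take $h^A=g$. Let $h^B$ start from the full chain at the height $-\lceil L\Delta_+\rceil$, with $\beta^B=\min(\beta,p)$. With probability tending to one, $h^B(L,\cdot)\le g(L,\cdot)$ up to time $rL$. Rule (b) then gives
\[
L^{-1}h(L,rL)\ge L^{-1}h^B(L,rL)\to F(1,s)r-2\epsilon .
\]
This completes the proof of (\ref{eq:local}).

\subsection{Bulk equation and boundary inequalities}

At an interior point where $H$ is differentiable, both versions of (\ref{eq:local}) with $r\to0$ give $|H_t-f(s)|\le V|H_x-s|$ for every $s\in(0,1)$. Hence
\begin{equation}\label{eq:HJ}
H_t=f(H_x)\quad\text{almost everywhere.}
\end{equation}
By continuity, $H(x,\cdot)$ grows at rate at most $j_{\max}$ for every $x$, including the ends. Applied to the chains in (\ref{eq:LLN}), this shows that $K_\pm\le j_{\max}$. Together with (\ref{eq:Klower}) and monotonicity, we obtain
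\begin{equation}\label{eq:sat}
K_+=j_{\max}\ \text{ if }\beta\ge\beta_\tp,\qquad
K_-=j_{\max}\ \text{ if }\alpha\ge\alpha_\tp\text{ and }\ta\ge\mu z_\tp .
\end{equation}

Call a Lipschitz function admissible if it satisfies (\ref{eq:adm}). Then $H$ is almost surely admissible. The boundary inequalities follow from (\ref{eq:upper}), except at the right end when $\beta>p$. In that case the inequality holds because $K_+=j_{\max}$.

\subsection{Identification of the limit}

We show that, almost surely, for every admissible $\Phi$,
\begin{equation}\label{eq:max}
\Phi(\cdot,0)\le H(\cdot,0)\quad\Longrightarrow\quad\Phi\le H .
\end{equation}
For $0<\epsilon<1$ define the $C^1$ function
\[
\Psi(x,t)=\int_0^1\!\!\int_0^1\Phi\big((1-\epsilon^2)x+\epsilon^2y,\ t+\epsilon u\big)\,dy\,du+\frac{\epsilon^2x}{2}-2\epsilon t .
\]
Denote the double average by $\langle\cdot\rangle$. Then $\Psi_x=(1-\epsilon^2)\langle\Phi_x\rangle+\epsilon^2/2$ lies in $(0,1)$. Concavity and $0\le f\le1$ give
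\[
f(\Psi_x)\ge\langle f(\Phi_x)\rangle-\epsilon^2\ge\langle\Phi_t\rangle-\epsilon^2>\Psi_t .
\]
The quotient $[\Phi(x,t+\epsilon)-\Phi(x,t)]/\epsilon$ is $\epsilon^{-1}$-Lipschitz in $x$, so $\Psi_t\le K_\pm-\epsilon$ at the respective ends. Thus $\Psi_t<F(x,\Psi_x)$ everywhere.

Suppose that $H-\Psi$ attains its minimum over $[0,1]\times[0,T]$ at a point $(x,t)$ with $t>0$. For small $r$ and $y\in I$ we then have
\[
H(y,t-r)\ge H(x,t)+\Psi_x\,(y-x)-\Psi_t\,r-o(r),
\]
with the derivatives taken at $(x,t)$. Now (\ref{eq:local}) gives $0\ge[F(x,\Psi_x)-\Psi_t]r-o(r)$, a contradiction. So the minimum is attained at $t=0$, and letting $\epsilon\to0$ proves (\ref{eq:max}).

Every limit $H$ is therefore the largest admissible function with its own initial value. Such a function is unique, which proves (ii).

\section{Phase diagram of gTASEP}\label{sec:diagram}

\subsection{Selection of the stationary state}

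We first show that $\tilde H=H-Kt$ converges as $t\to\infty$. Integrating (\ref{eq:HJ}) along a straight segment gives
\begin{equation}\label{eq:segment}
\tilde H(y+u,t+\theta)-\tilde H(y,t)\le\max_{0\le s\le1}\big[su+(f(s)-K)\theta\big],\qquad\theta\ge0 .
\end{equation}
This holds for almost every segment by Fubini's theorem, and then for all segments by continuity.

Let $K=j_{\max}$, and put $a=\min_y[H(y,0)-s_\tp y]$. The function $a+s_\tp x+Kt$ is admissible, so $\tilde H\ge a+s_\tp x$ by (\ref{eq:max}). The right side of (\ref{eq:segment}) tends to $s_\tp u$ as $\theta\to\infty$, uniformly in $|u|\le1$. Hence $\tilde H\to a+s_\tp x$ uniformly.

Now let $K<j_{\max}$ and $s_\pm=1-c_\pm$, so that $s_+<s_\tp<s_-$. Let $\mathcal A\subset\{0,1\}$ be the set of ends whose capacity equals $K$. Define $d(u)=\max(s_+u,s_-u)$ and
\[
\phi(x)=\min_{0\le y\le1}\,[H(y,0)+d(x-y)],\qquad
R(x)=\min_{e\in\mathcal A}\,[\phi(e)+d(x-e)] .
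\]
The slopes of $\phi$ lie in $[s_+,s_-]$. Also $\phi\le H(\cdot,0)$ and $|\phi|\le1$. We claim that $\tilde H\to R$ uniformly.

For the upper bound, choose $\theta=-u/f'(s_-)$ if $u\ge0$ and $\theta=-u/f'(s_+)$ if $u<0$. The right side of (\ref{eq:segment}) is then $d(u)$. Go in this way from $y$ to an end $e\in\mathcal A$, stay there for any length of time, and then go to $x$. Since $\tilde H(e,\cdot)$ does not increase, $\tilde H(\cdot,t)\le R$ for all large $t$.

For the lower bound put $\phi_\epsilon=(1-\epsilon)\phi+\epsilon(s_\tp x-2)$. Then $\phi-3\epsilon\le\phi_\epsilon\le\phi$, and concavity gives $f(\phi_\epsilon')\ge K+\epsilon(j_{\max}-K)$. Consider
\[
\Phi(x,t)=Kt+\min\{R(x)-3\epsilon,\ \phi_\epsilon(x)+\delta t\}.
\]
At an end in $\mathcal A$ the first entry realizes the minimum, so $\Phi_t=K$ there. For small $\delta>0$, the remaining inequalities in (\ref{eq:adm}) hold for each of the two entries. Thus $\Phi$ is admissible, and it starts below $H$. By (\ref{eq:max}), $\tilde H(\cdot,t)\ge R-3\epsilon$ for large $t$, which proves the claim.

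The limit $R$ has slope $s_-$ if $K_-<K_+$, and slope $s_+$ if $K_+<K_-$. If the capacities are equal, it is the minimum of two lines with these slopes, that is, a single shock.

Now start the chain from its stationary state. Along the subsequence defining $H$, we have $J_L\to\E H(0,t)/t$ for every $t>0$. Letting $t\to\infty$ shows that this limit is $K$. The law of $H(\cdot,t)-H(0,t)$ does not depend on $t$, so it is concentrated on the limiting profiles just found. Since the subsequence was arbitrary, the statements in (i) about the current and the density profile follow.

It remains to identify the local state in the three phases. View the stationary chain from a uniformly chosen site and take a limit point as $L\to\infty$. It is translation invariant. It is also stationary on $\mathbb Z$, because one update in a window involves sites at distance $n$ only with probability $O(\mu^n)$. By Sec.~\ref{sec:complete} it is a mixture of the $\pi_z$. Its mean density is the value $c$ in (\ref{eq:phases}), and its mean current is $K=j(c)$. Strict concavity of $j$ forces the mixture to consist of the single state with $c_z=c$. This completes the proof of (i).

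\subsection{Liggett-like boundary conditions}

The homogeneous chain has $J_L=j_z$ for every $L$. By (i),
\[
\min\big(K_-(\alpha_z,\ta_z),\,K_+(\beta_z)\big)=j_z .
\]
For $z<z_\tp$ the second capacity equals $j_{\max}$ by (\ref{eq:sat}), so the first equals $j_z$. For $z>z_\tp$ the roles are reversed. Since (\ref{eq:Lig}) is nondecreasing in $\alpha$, all remaining values of $\alpha$ and $\beta$ are covered by (\ref{eq:sat}). This proves (\ref{eq:Kplus}) and (\ref{eq:KLig}).

The MC phase is therefore the rectangle $\alpha\ge\alpha_\tp$, $\beta\ge\beta_\tp$. The LD and HD states are $\pi_{z_-}$ and $\pi_{z_+}$, with
\begin{equation}\label{eq:zpm}
z_-=\frac{\alpha}{\mu-\nu+\alpha\nu},\qquad z_+=\frac{p-\beta}{p-\mu\beta}.
\end{equation}
To write down the coexistence line, expand (\ref{eq:cj}) in partial fractions:
\[
\frac{\mu-\nu}{j_z}=\frac1z+\frac{(1-\mu)(1-\nu)}{1-z}+\mu\nu z-\nu(1+\mu).
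\]
Two different states carry the same current exactly when
\begin{equation}\label{eq:coex}
(1-z_-)(1-z_+)(1-\mu\nu z_-z_+)=(1-\mu)(1-\nu)z_-z_+ .
\end{equation}
The value $z_\tp$ is the solution with $z_-=z_+\in(0,1)$. These are the coexistence line and the triple point predicted in \cite{BPP}.

\subsection{Standard boundary conditions}

Here the left end is not associated with any $\pi_z$ in general, and we use the duality instead. By (\ref{eq:sat}), $K_+(p)=K_-(p,\mu)=j_{\max}$. For $\alpha\le p$, statement (i) and Eq.~(\ref{eq:dual}) give
\[
K_-(\alpha,\alpha\mu/p)=\lim_{L\to\infty}J_L(\alpha,p)=\lim_{L\to\infty}J_L(p,\alpha)=K_+(\alpha).
\]
For $\alpha>p$ we have $K_-=j_{\max}$ by (\ref{eq:sat}). This proves (\ref{eq:Kstd}) and completes (iv). In the whole $\alpha$--$\beta$ square,
\begin{equation}\label{eq:Jstd}
\lim_{L\to\infty}J_L=\mathcal J\big(\min(\alpha,\beta,\beta_\tp)\big).
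\end{equation}
The triple point is $(\beta_\tp,\beta_\tp)$, and the coexistence line is the diagonal $\alpha=\beta<\beta_\tp$.

The HD state is again given by $z_+$ in (\ref{eq:zpm}). The LD state is $\pi_{z_-}$, where $z_-$ solves (\ref{eq:coex}) with $z_+$ replaced by $w=(p-\alpha)/(p-\mu\alpha)$. That equation becomes
\begin{equation}\label{eq:quad}
(1-z_-)(1-\mu\nu wz_-)=\frac{(1-\nu)(p-\alpha)}{\alpha}\,z_- .
\end{equation}
Its only root in $(0,1)$ is
\begin{equation}\label{eq:zstd}
z_-=\frac{2}{Q+\sqrt{Q^2-4\mu\nu w}},\qquad
Q=1+\mu\nu w+\frac{(1-\nu)(p-\alpha)}{\alpha}.
\end{equation}
The bulk density is $c_{z_-}$, and the cluster sizes are geometric with mean $1/(1-z_-)$. For $\mu=0$ and $\mu=p$ the two BC coincide, and (\ref{eq:zstd}) reduces to (\ref{eq:zpm}). In these cases $\mathcal J(u)$ becomes $u(p-u)/(p-u^2)$ and $u(p-u)/[p(1-u)]$, the known currents \cite{RSSS,ERS,GN}.

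These formulas account for the numerical findings of \cite{BPB,BPP}. The diagram has the usual topology for every $\mu<1$, the value of $\beta_\tp$ is the same for both BC, and the standard coexistence line is straight.

\subsection{Deterministic aggregation limit}

Let $\mu\to1$ after $L\to\infty$. Then $\mathcal J(u)\to u$ for each $u<p$. Since $\beta_\tp\ge\mathcal J(\beta_\tp)\ge\mathcal J(u)$, we get $\beta_\tp\to p$ and $\alpha_\tp\to0$. The LD phase thus disappears for Liggett-like BC, as noted in \cite{BPP}.

For the standard BC it survives in the region $\alpha<\min(\beta,p)$. There $1-\mu\nu w=O(1-\nu)$, so (\ref{eq:quad}) gives $(1-z_-)^2/(1-\nu)\to(p-\alpha)/\alpha$. By (\ref{eq:cj}) and (\ref{eq:Jstd}), the density tends to $\alpha/p$ and the current to $\alpha$. In the HD phase they tend to $1$ and $\beta$. These are the values found at $\mu=1$ in \cite{BP}. For $\alpha,\beta>p$, however, (\ref{eq:Jstd}) tends to $p$, whereas at $\mu=1$ the chain is full and carries the current $\beta$. The two limits do not commute in that region.

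\section{Conclusion and discussion}\label{sec:conclusion}

On the macroscopic scale, each end of the open gTASEP acts through a single number, its capacity. This fixes the hydrodynamic limit and the three stationary phases for all boundary probabilities. The homogeneous states determine the capacities for Liggett-like BC. The exchange of injection and ejection determines them for the standard BC.

For other pairs $(\alpha,\ta)$ we have no general formula for $K_-$, only the limit (\ref{eq:Kdef}) and the bounds that monotonicity provides from the two solved families. We have not determined the law of the shock position on the coexistence line or the finite size corrections. The matrix product state sought in \cite{BPP} also remains unknown. Since the duality holds for the whole distribution of the current at finite $L$, it provides an exact test for any future theory of current fluctuations with the standard BC.

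\begin{thebibliography}{99}
\bibitem{MGP} C. T. MacDonald, J. H. Gibbs, and A. C. Pipkin, Biopolymers \textbf{6}, 1 (1968).
\bibitem{Spitzer} F. Spitzer, Adv. Math. \textbf{5}, 246 (1970).
\bibitem{Liggett75} T. M. Liggett, Trans. Amer. Math. Soc. \textbf{213}, 237 (1975).
\bibitem{DEHP} B. Derrida, M. R. Evans, V. Hakim, and V. Pasquier, J. Phys. A \textbf{26}, 1493 (1993).
\bibitem{SD} G. Sch\"utz and E. Domany, J. Stat. Phys. \textbf{72}, 277 (1993).
\bibitem{RSSS} N. Rajewsky, L. Santen, A. Schadschneider, and M. Schreckenberg, J. Stat. Phys. \textbf{92}, 151 (1998).
\bibitem{ERS} M. R. Evans, N. Rajewsky, and E. R. Speer, J. Stat. Phys. \textbf{95}, 45 (1999).
\bibitem{GN} J. de Gier and B. Nienhuis, Phys. Rev. E \textbf{59}, 4899 (1999).
\bibitem{Krug} J. Krug, Phys. Rev. Lett. \textbf{67}, 1882 (1991).
\bibitem{PS} V. Popkov and G. M. Sch\"utz, Europhys. Lett. \textbf{48}, 257 (1999).
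\bibitem{Bahadoran} C. Bahadoran, Commun. Math. Phys. \textbf{310}, 1 (2012), arXiv:math/0612094.
\bibitem{Woelki} M. W\"olki, Master's thesis, University of Duisburg-Essen (2005).
\bibitem{DPPP} A. E. Derbyshev, S. S. Poghosyan, A. M. Povolotsky, and V. B. Priezzhev, J. Stat. Mech. (2012) P05014, arXiv:1203.0902.
\bibitem{DPP} A. E. Derbyshev, A. M. Povolotsky, and V. B. Priezzhev, Phys. Rev. E \textbf{91}, 022125 (2015).
\bibitem{Martin} J. B. Martin, Queueing Syst. \textbf{62}, 411 (2009), arXiv:0902.2026.
\bibitem{KPS} A. Knizel, L. Petrov, and A. Saenz, Commun. Math. Phys. \textbf{372}, 797 (2019), arXiv:1808.09855.
\bibitem{Hrabak} P. Hrab\'ak, Ph.D. thesis, Czech Technical University in Prague (2014).
\bibitem{BP} N. Zh. Bunzarova and N. C. Pesheva, Phys. Rev. E \textbf{95}, 052105 (2017), arXiv:1612.01947.
\bibitem{BPB} N. Zh. Bunzarova, N. C. Pesheva, and J. G. Brankov, Phys. Rev. E \textbf{100}, 022145 (2019), arXiv:1811.12747.
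\bibitem{BPP} N. Zh. Bunzarova, N. C. Pesheva, and A. M. Povolotsky, \emph{Phase diagram of generalized TASEP on an open chain: Liggett-like boundary conditions}, arXiv:2403.13670 (2024).
\bibitem{Sepp} T. Sepp\"al\"ainen, Ann. Probab. \textbf{27}, 361 (1999).
\bibitem{BS} G. Barles and P. E. Souganidis, Asymptotic Anal. \textbf{4}, 271 (1991).
\bibitem{IM} C. Imbert and R. Monneau, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50}, 357 (2017).
\bibitem{CF} P. Cardaliaguet and N. Forcadel, \emph{Microscopic derivation of a traffic flow model with a bifurcation}, arXiv:2111.07619 (2021).
\bibitem{Johansson} K. Johansson, Commun. Math. Phys. \textbf{209}, 437 (2000).
\bibitem{Schmid} D. Schmid, Ann. Probab. \textbf{51}, 1342 (2023).
\bibitem{Liggett76} T. M. Liggett, Ann. Probab. \textbf{4}, 339 (1976).
\bibitem{Andjel} E. D. Andjel, Ann. Probab. \textbf{10}, 525 (1982).
\end{thebibliography}

\end{document}
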